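\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,array}
\numberwithin{equation}{section}
\def\be{\begin{equation}}\def\ee{\end{equation}}
\def\Z{\mathbb Z}\def\Sym{\text{S}}\def\Sp{\text{Sp}}
\def\PP{\mathscr P}\def\NN{\mathscr N}\def\TT{\mathsf T}
\def\eps{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{center}
{\LARGE Complete Galois Invariants for the Phases\\[4pt]
of Super Yang-Mills Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
Ferrari attached a Galois group to each phase of the $\mathcal N=1$
$\text{U}(N)$ gauge theory with one adjoint, computed it in a few
cases, and found that it does not separate all the phases. We compute
this group for every phase and every $N$. We then determine two other
symmetry groups and show that each of them separates all the phases at
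given $N$. The first is the Galois group of the eigenvalues of the
adjoint field together with the branch points of its resolvent. The
second is the electric-magnetic duality group of the massless photons.
In a phase of rank $r$, we prove that it is the full stabilizer in
$\Sp(2r-2,\Z)$ of a set of $2r$ explicit torsion points.

\section{Introduction}

A symmetry helps in the study of a phase diagram if it can be computed
and if it differs from one phase to another. In gauge theories these
requirements are hard to meet. The classical pattern of gauge symmetry
breaking can change within a single phase, and Wilson and 't~Hooft
loops leave many massless phases undistinguished \cite{csw}.

Ferrari proposed to use Galois theory instead \cite{fer}. His model,
which will also be ours, is the $\mathcal N=1$ theory with gauge group
$\text{U}(N)$, an adjoint chiral multiplet $\phi$ and a polynomial
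superpotential $\text{Tr}\,W(\phi)$. In each phase, the chiral
operators generate a field, called the chiral field \cite{ferirr}. The
Galois group $G$ of the phase is the Galois group over this field of
\be C(z)=\det(z-\phi)\, .\ee
It is a phase invariant, like the rank $r$ of the low energy gauge
group and the confinement index $t$. In \cite{fer}, $G$ was computed
for $r=1$, $N-1$ and $N$, for all the phases with $N\leq4$, and for the
two phases of $\text{U}(5)$ with $r=3$. These last two have the same
group. Two problems were left open: to find $G$ for all the phases, and
to find a finer symmetry that classifies them.

The list of phases itself can be extracted from the literature.
Cachazo, Seiberg and Witten distinguished branches by counting double
roots in the two factors of the Seiberg-Witten polynomial \cite{csw}.
Janik solved the case $r=2$ with elliptic functions \cite{janik}. More
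recently, Bogatyr\"ev and Gendron found the components of the space of
solvable Pell-Abel equations \cite{BG}, and their theorem translates
into the list of phases for all $r$. A phase is labeled by $n=N/t$ and
by an unordered pair $\{e_+,e_-\}$ with $e_++e_-=2r$. This tells us
which vacua can be joined by a path. The symmetry groups depend on what
happens along \emph{closed} paths, and to our knowledge they have not
been determined for general phases. Other uses of Galois theory in
supersymmetric gauge theories can be found in \cite{ACD,BT}.

We solve both problems, with the following results.

\smallskip\noindent
(i) Ferrari's group is $\Sym_N$ if $t=1$. If $t\geq2$, it is
$\Sym_n^t$ when $e_+\neq e_-$ and $\Sym_n^t\rtimes\Z_2$ when $e_+=e_-$
(Theorem \ref{Gthm}). In particular, about $N^2/8$ phases share the
group $\Sym_N$.

\smallskip\noindent
(ii) Adjoining the branch points of the resolvent to the eigenvalues
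gives a larger Galois group $\hat G$, which we also compute. For given
$N$, its isomorphism class determines the phase (Theorem
\ref{complete1}).

\smallskip\noindent
(iii) The duality group $\Gamma\subset\Sp(2r-2,\Z)$ of a phase is
exactly the stabilizer of the set of Abel-Jacobi images of the branch
points (Theorem \ref{dualthm}). For given $N$, its conjugacy class
determines the phase (Theorem \ref{complete2}).

\smallskip
The last result is the hardest. It shows that phases which look alike
to the usual order parameters differ in the way the charges under their
massless photons transform.

The paper is organized as follows. Section \ref{backS} recalls the
description of the phases. In Section \ref{GalS} we construct closed
paths in a phase and derive (i) and (ii). Section \ref{dualS} is
devoted to the duality group. Examples are given in Section \ref{exS}
and we conclude in Section \ref{concS}.

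\smallskip\noindent\emph{Important remark}: the physical input is the
standard solution of the model by factorization of the Seiberg-Witten
curve, as in \cite{fer}. Our theorems are mathematical statements about
this factorization.

\smallskip\noindent\emph{Notation and terminology}: $\Sym_n$ is the
symmetric group and $T_t$ is the Chebyshev polynomial,
$T_t(\cos\theta)=\cos t\theta$. Polynomials are viewed as maps from the
$z$-plane to the $w$-plane. Arcs have no self-intersection.

\section{Background material}
\label{backS}

\paragraph{The variety of a phase} Let $q=\Lambda^{2N}$ be the
instanton factor. In a vacuum of rank $r$,
\be\label{fact} C(z)^2-4q=M(z)^2\,Y(z)\, ,\ee
where $M$ and $Y$ are monic, of degrees $N-r$ and $2r$. Let $\NN_r$ be
the variety of pairs $(q,C)$, $q\neq0$, for which \eqref{fact} holds.
When $d=\deg W'\geq r$, the phases of rank $r$ correspond to the
irreducible components of $\NN_r$ \cite[Sec.~4.2]{fer}. The other
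equation of the model says that $W'$ is the polynomial part of
$\sqrt Y$ times an arbitrary polynomial of degree $d-r$. It only adds
free parameters, so Galois groups and monodromy groups can be computed
on the components of $\NN_r$. The Galois group of a polynomial is the
monodromy group of its roots \cite[Sec.~3.2.4]{fer}.

At a generic point of any component, $C^2-4q$ has exactly $N-r$ double
roots and $2r$ simple roots. Indeed, counting equations shows that each
component has dimension at least $r+1$. A polynomial is fixed by its
critical values, up to finitely many choices and an affine change of
$z$. The polynomials $P=C/(2q^{1/2})$ with $k$ critical points above
$\pm1$, counted with multiplicity, thus depend on at most $N+1-k$
parameters. Finally, \eqref{fact} forces $k\geq N-r$, with equality
only in the stated case. In particular, the coefficients of $Y$ belong
to the chiral field.

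\paragraph{The Pell-Abel equation} Equation \eqref{fact} has the form
$P^2-YQ^2=1$. We use the following classical facts, for which we refer
to \cite[Sec.~2]{BG}. For given $Y$, a solution $p$ of minimal positive
degree $n$ is called primitive. It is unique up to sign, and
\be\label{cheb} \frac{C}{2q^{1/2}}=\pm T_t(p)\, ,\qquad N=nt\, .\ee
Let $\Sigma$ be the compact curve $y^2=Y(z)$, of genus $r-1$. It has
two points $\infty_\pm$ at infinity, where $y\sim\pm z^r$, and we write
$\Sigma^\circ=\Sigma\setminus\{\infty_+,\infty_-\}$. The function
$f=p+\sqrt{p^2-1}$ is meromorphic on $\Sigma$, with divisor
$n(\infty_--\infty_+)$. Its periods
\be \nu(\gamma)=\frac{1}{2i\pi}\oint_\gamma \text{d}\log f\, ,\qquad
\gamma\in H_1(\Sigma^\circ,\Z)\, ,\ee
are integers, and a solution is primitive if and only if its periods
generate $\Z$. The resolvent $\text{Tr}\,\text{d}z/(z-\phi)$ equals
$t\,\text{d}\log f$. Thus $t$ is the greatest common divisor of the
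periods of the resolvent, which is the confinement index \cite{csw}.

\paragraph{The list of phases} The set $E$ of roots of $Y$ splits into
the subsets $E_\pm$ on which $p=\pm1$. Let $e_\pm=|E_\pm|$. Changing the
sign of $p$ exchanges $e_+$ and $e_-$.

\begin{thm}[Bogatyr\"ev and Gendron {\cite[Ths.~1.2 and 3.1]{BG}}]
\label{BGthm} Let $n\geq r\geq2$. The monic square-free polynomials $Y$
of degree $2r$ that have a primitive solution of degree $n$ form a
complex manifold of dimension $r+1$. Its connected components
correspond bijectively to the unordered pairs $\{e_+,e_-\}$ such that
\be e_++e_-=2r\, ,\qquad 0<e_\pm\leq n\, ,\qquad
e_\pm\equiv n\ \text{\rm mod}\ 2\, .\ee
If $r=1$, then $n=e_+=e_-=1$.
\end{thm}

For given $N$, $Y$ determines $(q,C)$ through \eqref{cheb}, and a
generic $(q,C)$ determines $Y$. The phases can therefore be denoted by
$|n;e_+,e_-)$, where $n$ divides $N$.

\paragraph{The space of polynomials} For a given phase, let $\PP$ be
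the set of primitive $p$ of degree $n$ such that $p\mp1$ has $e_\pm$
simple roots and $s_\pm=(n-e_\pm)/2$ double roots. It is smooth,
because the values at distinct simple critical points are independent
functions of the coefficients. The map $p\mapsto(q,C)$ sends $\PP$ onto
a dense part of the phase. It is generically one-to-one if
$e_+\neq e_-$, and it identifies $p$ with $-p$ if $e_+=e_-$. We thus
have to study the loops in $\PP$ and, when $e_+=e_-$, the paths from
$p$ to $-p$.

\section{Galois symmetries}
\label{GalS}

We assume $r\geq2$ unless stated otherwise. Let $A$ be a finite subset
of the $w$-plane containing $\pm1$. Let $\PP_A\subset\PP$ be the dense
Zariski open set of polynomials with no critical value in
$A\setminus\{\pm1\}$. Our aim is to compute the monodromy of the set
$p^{-1}(A)$.

\subsection{General considerations}

We produce loops by lifting motions of the critical values. This is a
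classical technique, see for example \cite{CW}, which we need in the
following form.

\begin{lem}\label{liftLem} Let $h_u$, $0\leq u\leq1$, be a smooth
isotopy of the $w$-plane that starts from the identity, fixes each
point of $A$, and acts by rotations near infinity. Let $p\in\PP_A$ and
let $\psi$ be a homeomorphism of the $z$-plane such that
$h_1\circ p=p\circ\psi$. Then there is a loop in $\PP_A$, based at $p$,
along which $p^{-1}(A)$ is carried by an isotopy from the identity to
$\psi$.
\end{lem}

To prove this, we apply the measurable Riemann mapping theorem with
parameters \cite{AB} to the Beltrami coefficient of $h_u\circ p$. It
yields homeomorphisms $\psi_u$, continuous in $u$ and with
$\psi_0=\text{id}$, such that $p_u=h_u\circ p\circ\psi_u^{-1}$ is a
polynomial. The ramification above $A$ and the integer periods do not
depend on $u$, so $p_u\in\PP_A$. Moreover, $\psi_u$ maps $p^{-1}(A)$
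onto $p_u^{-1}(A)$. Since $p_1=p\circ\psi\circ\psi_1^{-1}$, the
homeomorphism $\psi\circ\psi_1^{-1}$ is holomorphic, hence affine. A
path in the affine group closes the loop, which proves the lemma.

Now let $c$ be a simple critical point of $p\in\PP_A$. Assume that
$v=p(c)$ is not in $A$ and is not the value at any other critical
point. An arc $\ell$ from $v$ to a point $a\in A$ is called
\emph{admissible} if its interior avoids $A$ and the critical values.
Its two lifts starting from $c$ form an arc $\tilde\ell$, which joins
two distinct roots of $p-a$.

\begin{lem}\label{twistLem} If the two ends of $\tilde\ell$ are roots
of the same multiplicity, then the half twist along $\tilde\ell$ is the
monodromy of a loop in $\PP_A$. This loop exchanges the two ends and
fixes all the other points of $p^{-1}(A)$.
\end{lem}

Let $k\in\{1,2\}$ be the multiplicity and $U$ a thin disc around
$\ell$. The components of $p^{-1}(U)$ are discs. In the one that
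contains $c$, the only roots of $p-a$ are the ends of $\tilde\ell$.
There we can write $p-a=\sigma^k$, where $\sigma$ is a double covering
of a disc. The involution that exchanges the sheets of $\sigma$
preserves $p$ and reverses $\tilde\ell$. Every other component contains
a single point of $p^{-1}(A)$, and on it $p$ is equivalent to
$z\mapsto z$ or $z\mapsto z^2$.

Identify $U$ with a round disc centered at $a$. Let $h_u$ be the
identity outside $U$ and the rotation by $2\pi ku$ on a slightly
smaller disc, with a twist in between. Then $h_1$ has a lift $\psi$
which is the identity outside $p^{-1}(U)$. On the component of $c$,
which has degree $2k$, $\psi$ twists the collar by an angle $\pi$ and
continues as the above involution. This is the half twist. On the other
components $\psi$ continues as a deck transformation, and it is
isotopically trivial because they contain only one marked point. Lemma
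\ref{liftLem} completes the proof.

\subsection{Real polynomials}
\label{realSec}

We shall use a theorem of Davis \cite{davis}. Given positive numbers
$\rho_1,\ldots,\rho_{n-1}$, there is a real polynomial of degree $n$,
with positive leading coefficient and real critical points
$c_1>\cdots>c_{n-1}$, such that
\be\label{davis} p(c_j)=(-1)^j\rho_j\, .\ee
It is unique up to an increasing affine change of $z$.

\begin{lem}\label{connLem} The spaces $\PP$ and $\PP_A$ are connected.
\end{lem}

By Theorem \ref{BGthm}, it is enough to join one polynomial $p$ to $-p$
when $e_+=e_-=r$. Let $s=(n-r)/2$. If $n$ is odd, we choose
$\rho_j=\rho_{n-j}$, with $s$ of these pairs equal to one and the
others, including $\rho_1$, larger than one. The polynomial is
primitive, because the cycle around its two largest branch points has
period $\pm1$. By uniqueness it is odd after a translation, and
$p(e^{i\pi u}z)$ is the required path.

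If $n$ is even, we construct in the same way an odd polynomial $p_0$ of
degree $n-1$ such that $p_0-1$ and $p_0+1$ each have $s$ double roots.
For large $z_0$, we cut the $z$-plane along the curve from $z_0$ to
infinity that $p_0$ maps onto the ray $[1,\infty)\,p_0(z_0)$. We then
glue in a copy of the $w$-plane, cut along this ray. By the Riemann
existence theorem, the result is a polynomial $p$ of degree $n$, defined
up to an affine change of $z$ and continuous in $z_0$. The new sheet
adds one point to each of $E_\pm$ and carries a cycle of period one, so
$p\in\PP$. Moving $z_0$ to $-z_0$ along a large half circle changes $p$
into $-p$. This proves the lemma.

\subsubsection{The base point}

All our loops will be based at a polynomial that describes a
$\text{U}(1)$ factor lying far from the other eigenvalues. Changing the
sign of $p$ if necessary, we assume that $e_-\geq e_+$ if $n$ is odd and
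$e_+\geq e_-$ if $n$ is even. Let
\be J=\{j_1<\cdots<j_{r-1}\}\subset\{1,\ldots,n-1\}\ee
consist of the first $\lfloor e_-/2\rfloor$ odd positive integers and
the first $\lfloor(e_+-1)/2\rfloor$ even positive integers. Then
$j_1=1$. Moreover, if $r\geq3$,
\be\label{dich} \text{either}\quad j_2=2\, ,\qquad\text{or}\quad
j_2=3\ \text{ and }\ e_+=1\, .\ee
Let $D$ be a disc $|w|\leq R$, $R>2$, whose interior contains $A$. In
\eqref{davis} we take $\rho_j=1$ for $j\notin J$ and $\rho_1>R+1$. For
the other $j\in J$ we take distinct $\rho_j\in(1,3/2)$ with
$(-1)^j\rho_j\notin A$.

The double roots of $p^2-1$ are then the $c_j$ with $j\notin J$. The
simple roots are real, $z_1>\cdots>z_{2r}$, and $p^{-1}([-1,1])$ is the
union of the cuts $[z_{2k},z_{2k-1}]$. The gap $(z_{2k+1},z_{2k})$
contains $c_{j_k}$. On the closed upper half-plane we can write
$p=\cos\theta$, with $\theta$ continuous and $\theta(z_1)=0$. Since
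$\text{Im}\,\theta$ does not vanish in the open half-plane, $\theta$ is
monotonic in the same direction on all the cuts. Its real part is
constant on the gaps. With a suitable sign of $\theta$ we thus have
$\theta(z_i)=\pi a_i$, where
\be\label{avec} (a_1,\ldots,a_{2r})=
(0,1,1,j_2,j_2,\ldots,j_{r-1},j_{r-1},n)\, .\ee
There are $e_+$ even and $e_-$ odd entries, and the cycle around the
first cut has period $\pm1$. Hence $p\in\PP_A$.

\subsubsection{Spiral arcs}

The only critical value outside $D$ is $v=-\rho_1$, so $p^{-1}(D)$
consists of two discs. The disc $D_0$ contains $[z_{2r},z_3]$ and has
degree $n-1$. The disc $D_1$ contains $[z_2,z_1]$ and has degree one.
The point $c_1$ lies between them.

A \emph{spiral arc} starts from $v$, follows the real axis to $-R-1$,
winds inwards through the annulus $R\leq|w|\leq R+1$, and then stays in
$D$. Of its two lifts from $c_1$, one ends in $D_1$ and the other in
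$D_0$. The collar around $D_0$ is a connected cyclic covering of the
annulus. \emph{By choosing the amount of winding, we can therefore make
the lift enter $D_0$ at any prescribed point of its boundary.}

\subsection{The Galois groups of all the phases}

\begin{thm}\label{master} The monodromy group of $p^{-1}(A)$ over
$\PP_A$ consists of all the permutations that preserve the value of $p$
and the multiplicity.
\end{thm}

Monodromy clearly preserves both. To prove the converse, let $a\in A$
and let $x\in D_0$ be a simple root of $p-a$. Join $a$ to $\partial D$
by an arc that avoids the other points of $A$ and the other critical
values, and lift this arc from $x$. It can be prolonged to an
admissible spiral arc $\ell$ such that $\tilde\ell$ joins $x$ to the
root of $p-a$ in $D_1$. Lemma \ref{twistLem} gives the transposition of
these two roots. Such transpositions generate the symmetric group on
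the simple roots of $p-a$, separately for each $a$.

By the choice of $J$, the indices of the double roots of $p-1$ form an
arithmetic progression of step two, and the same is true for $p+1$. It
remains to exchange two double roots $c_{j-1}$ and $c_{j+1}$. Let
$a=(-1)^j$ and let $U_0$ be the disc $|w-a|\leq1/2$. The component $B$
of $p^{-1}(U_0)$ that contains $c_j$ meets the real axis in an
interval. Since $p$ vanishes between consecutive critical points, $B$
contains no other critical point and has degree two.

Take a spiral arc from $v$ to $U_0$, vertical inside $D$, whose lift
reaches $B$. Let $U$ be a thin neighbourhood of the union of this arc
and $U_0$. The component of $p^{-1}(U)$ that contains $c_1$ has degree
three. The point $b$ where $\partial U$ crosses $(-1,1)$ has three
preimages on its boundary, and two of them lie on the real axis on
either side of $B$. An arc from $v$ to $b$ in $U$, avoiding $A$ and the
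other critical values, lifts through $c_1$ to an arc joining two of the
three preimages. An extra turn along $\partial U$ permutes the
preimages cyclically, so we can arrange that these are the two points
next to $B$. We then continue along the real axis from $b$ to $-a$,
with small detours around $A$. The lift ends at $c_{j-1}$ and
$c_{j+1}$, and Lemma \ref{twistLem} concludes the proof.

\smallskip\noindent\textbf{Definition.} The \emph{extended Galois
group} $\hat G$ of a phase is the Galois group of the polynomial $CY$
over the chiral field.

\smallskip
Ferrari's group $G$ is a quotient of $\hat G$. The argument of
\cite[Sec.~4.1]{fer} applies to any polynomial over the chiral field.
Thus $\hat G$, like $G$, is determined by the small $q$ expansions in
any one vacuum of the phase.

\begin{thm}\label{Gthm} In the phase $|n;e_+,e_-)$, of any rank and of
confinement index $t=N/n$,
\be G=\begin{cases}\Sym_N&\text{if }t=1\, ,\\
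\Sym_n^t&\text{if }t\geq2\text{ and }e_+\neq e_-\, ,\\
\Sym_n^t\rtimes\Z_2&\text{if }t\geq2\text{ and }e_+=e_-\, ,
\end{cases}\ee
and
\be \hat G=\begin{cases}
\Sym_{e_+}\times\Sym_n^t\times\Sym_{e_-}&\text{if }e_+\neq e_-\, ,\\
(\Sym_r\times\Sym_n^t\times\Sym_r)\rtimes\Z_2&\text{if }e_+=e_-=r\, .
\end{cases}\ee
In both formulas, $\Z_2$ reverses the order of the factors.
\end{thm}

By \eqref{cheb}, the roots of $C$ are the preimages under $p$ of the
$t$ zeros of $T_t$. We apply Theorem \ref{master} to the set $A$ made
of these zeros and $\pm1$, which is symmetric under $a\mapsto-a$. The
loops in $\PP_A$ give one full symmetric group for each zero of $T_t$
and one for each of $E_\pm$. If $e_+\neq e_-$, there is nothing else. If
$e_+=e_-$, Lemma \ref{connLem} provides a path from $p$ to $-p$, which
sends $p^{-1}(a)$ to $p^{-1}(-a)$. The group then consists of all the
permutations of the roots that either preserve $p$ or reverse its sign.
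This gives the extra $\Z_2$, which has no effect on $G$ when $t=1$. For
$r=1$, $p$ is an arbitrary polynomial of degree one and the same
formulas follow directly.

\subsection{The extended Galois group as a complete invariant}

\begin{thm}\label{complete1} Two phases of the $\text{\rm U}(N)$ theory
coincide if and only if their extended Galois groups are isomorphic as
abstract groups.
\end{thm}

Let us first recover $n$. Since $e_\pm\leq n$, the group $\hat G$ is
non-solvable exactly when $n\geq5$, and its largest composition factor
is then $\text{A}_n$. For $n\leq4$, the possible orders of $\hat G$ are
\be\begin{array}{c|c|c|c}
n=1&n=2&n=3&n=4\\\hline
2&8\cdot2^t&6\cdot6^t,\ 72\cdot6^t&
8\cdot24^t,\ 48\cdot24^t,\ 1152\cdot24^t
\end{array}\ee
Write the order as $2^\alpha3^\beta$. We have $\beta=0$ only for
$n\leq2$, and these two cases have different orders. We have
$\alpha-\beta\leq1$ for $n=3$ and $\alpha-\beta\geq5$ for $n=4$. So $n$
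is determined, and with it $t=N/n$.

We may now assume $n\geq2$, hence $r\geq2$. If $e_+=e_-$, the two
signatures on $E_\pm$ and the factor $\Z_2$ define a homomorphism of
$\hat G$ onto the non-abelian group $\Z_2^2\rtimes\Z_2$. A product of
symmetric groups has no non-abelian 2-group as a quotient, because
alternating groups are generated by 3-cycles. We can therefore tell
whether $e_+=e_-$. If so, the order $2(r!)^2(n!)^t$ gives $r$. If not,
we use the fact that symmetric groups are directly indecomposable. By
the Krull-Schmidt theorem, $\hat G$ determines its non-trivial factors
up to isomorphism, and hence the pair $\{e_+,e_-\}$.

\section{The duality group of a phase}
\label{dualS}

\subsection{Generalities}

Apart from the decoupled overall $\text{U}(1)$, a phase of rank $r$ has
$r-1$ massless photons. Their couplings are given by the period matrix
of $\Sigma$ \cite{CIV,csw}. Let $H=H_1(\Sigma,\Z)$, with its
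intersection form $\langle\cdot,\cdot\rangle$.

\smallskip\noindent\textbf{Definition.} The \emph{duality group}
$\Gamma\subset\Sp(H)\simeq\Sp(2r-2,\Z)$ of a phase is the monodromy
group of $H$ over the phase.

\smallskip
This is again a Galois symmetry. The Jacobian of $\Sigma$ is
$(H\otimes\mathbb R)/H$, and the reduction of $\Gamma$ modulo $m$ is the
Galois group of its $m$-torsion points over the chiral field.

Consider the following divisor classes in the Jacobian,
\be \eta=[\infty_+-\infty_-]\, ,\qquad \xi_i=[z_i-\infty_-]\, ,\quad
1\leq i\leq2r\, .\ee
Since $p$ is primitive, $\eta$ has order exactly $n$. The divisor of
$z-z_i$ shows that $2\xi_i=\eta$. For $r\geq2$ the $\xi_i$ are thus
$2r$ distinct torsion points, of order dividing $2n$.

\begin{thm}\label{dualthm} In any phase of rank $r\geq2$,
\be\label{dualeq} \Gamma=\bigl\{g\in\Sp(H)\ \big|\ g\text{ permutes }
\xi_1,\ldots,\xi_{2r}\bigr\}\, .\ee
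In particular, $\Gamma$ contains the principal congruence subgroup of
level $2n$.
\end{thm}

One inclusion is immediate. The points $\infty_\pm$ are single-valued
because $Y$ is monic, and torsion points are locally constant, so any
monodromy permutes the $\xi_i$. We have to show that there is no other
constraint.

For $r=2$, this follows from the elliptic parametrization of the phase,
in the spirit of \cite{janik}. The $\xi_i$ are the four halves of
$\eta$, so the right hand side of \eqref{dualeq} is $\Gamma_1(n)$. For
any $\tau$ in the upper half-plane, take
$\Sigma=\mathbb C/(\Z+\tau\Z)$, $\infty_-=0$ and $\infty_+=1/n$. A
function $z$ with simple poles at these two points defines a quartic
$Y$, which lies in the unique phase of rank two with this value of $n$.
For $g\in\Gamma_1(n)$, a path from $\tau$ to $g\tau$ closes after an
affine change of $z$. These loops realize all of $\Gamma_1(n)$.

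For $r\geq3$ we proceed in three steps. We find explicit transvections
in $\Gamma$, deduce that $\Gamma$ contains a congruence subgroup, and
then account for the remaining finite quotient.

\subsection{Vanishing cycles}

Let $V\subset H_1(\Sigma^\circ,\Z)$ be the kernel of $\nu$. A small
cycle around $\infty_+$ has period $\pm n$. Hence $V$ embeds in $H$, as
the sublattice of index $n$ on which $\nu$ vanishes modulo $n$. Let
$\tilde\eta\in H\otimes\mathbb Q$ be a lift of $\eta$. The Riemann
bilinear relations for $\text{d}\log f$ and the holomorphic
differentials give
\be\label{recip} \langle\gamma,\tilde\eta\rangle\equiv
\pm\nu(\gamma)/n\ \text{mod}\ \Z\, .\ee
The lattice dual to $V$ for the intersection form is therefore
\be V^\vee=H+\Z\tilde\eta\, ,\qquad V\subset H\subset V^\vee\, .\ee
We write $\TT_\gamma(x)=x+\langle\gamma,x\rangle\gamma$, and we call
$\gamma\in V$ a \emph{vanishing cycle} if $\TT_\gamma\in\Gamma$. The set
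of vanishing cycles is stable under $\Gamma$.

If the arc $\tilde\ell$ of Lemma \ref{twistLem} joins two points of
$E$, its preimage $\gamma$ in $\Sigma$ is a vanishing cycle. Indeed,
the half twist lifts to the Dehn twist along $\gamma$. Moreover,
$f(\gamma)$ lies in the preimage of $\ell$ under
$f\mapsto(f+f^{-1})/2$, which is an arc, so $\nu(\gamma)=0$.

We work at the base point of Section \ref{realSec}, with $A=\{\pm1\}$.
Call first sheet the lift of the upper half-plane on which
$f=e^{i\theta}$. Let $\eps_i$ be the path that goes from $c_1$ to $z_i$
through the upper half-plane on the first sheet and comes back on the
second. Then $H_1(\Sigma^\circ,\Z)$ consists of the combinations
$\sum k_i\eps_i$ with $\sum k_i=0$, and
\be\label{forms} \nu\Bigl(\sum k_i\eps_i\Bigr)=\sum k_ia_i\, ,\qquad
\Bigl\langle\sum k_i\eps_i,\sum l_j\eps_j\Bigr\rangle
=\sum_{i<j}(k_il_j-k_jl_i)\, .\ee
The first formula follows from $\theta(z_i)=\pi a_i$. The second says
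that the cycles $\eps_{i+1}-\eps_i$ form the usual chain on a
hyperelliptic curve. Its overall sign is a convention that plays no
role.

\begin{lem}\label{vanLem} Let $r\geq2$. The classes
\be \gamma_i=\eps_i-a_i\eps_2+(a_i-1)\eps_1\, ,\qquad 3\leq i\leq2r\, ,
\ee
are vanishing cycles. They form a basis of $V$, and
\be\label{inter} \langle\gamma_i,\gamma_k\rangle=1+a_k-a_i\quad
\text{for } i<k\, .\ee
If $r\geq3$, then $2\gamma_3-\gamma_4$ is also a vanishing cycle.
\end{lem}

The basis property and \eqref{inter} follow from \eqref{forms}, since
$a_1=0$ and $a_2=1$. Let $i\geq3$. One of the two vertical segments from
$p(z_i)=\pm1$ to $\partial D$ lifts from $z_i$ into the upper
half-plane, and the lift stays there because $p$ is real. Prolong this
segment to a spiral arc, choosing the winding so that the lift stays in
the upper half of the collar of $D_0$. One half of $\tilde\ell$ then
goes from $c_1$ to $z_i$ in the closed upper half-plane. The other half
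stays in a disc around $D_1$ and $c_1$ whose only branch points are
$z_1$ and $z_2$. The vanishing cycle is thus
$\pm(\eps_i-k_1\eps_1-k_2\eps_2)$ with $k_1+k_2=1$. Its period is zero,
so $k_2=a_i$ and we obtain $\pm\gamma_i$.

The mirror image of an admissible arc in the real axis is admissible.
The involution $(z,y)\mapsto(\bar z,\bar y)$ fixes the cycles above the
gaps and reverses those above the cuts. In the decomposition
\be \gamma_4=\gamma_3+(\eps_4-\eps_3)-(j_2-1)(\eps_2-\eps_1)\, ,\ee
the first term $\gamma_3=\eps_3-\eps_2$ lies above a gap and the other
two lie above cuts. The mirror image of $\gamma_4$ is therefore
$2\gamma_3-\gamma_4$, which proves the lemma.

\subsection{A congruence subgroup}

We use Janssen's theorem on skew-symmetric vanishing lattices
\cite{janssen}, in the form recalled in \cite[Th.~10]{schnell}. It has
been applied in a similar way to Hitchin fibrations in \cite{baraglia}.

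\begin{thm}[Janssen]\label{Jthm} Let $L$ be a lattice with a
non-degenerate integral alternating form, not necessarily unimodular.
Let $\Delta\subset L$, and let $\Gamma_\Delta$ be the group generated
by the $\TT_\delta$, $\delta\in\Delta$. Assume that $\Delta$ spans $L$,
is a single orbit of $\Gamma_\Delta$, and contains two elements with
intersection number one. Then $\Gamma_\Delta$ contains every
$g\in\Sp(L)$ such that $(g-1)L^\vee\subset2L$.
\end{thm}

This cannot be applied directly to $V$, because a cycle joining two
points of $E_+$ and a cycle joining two points of $E_-$ always have even
intersection. We shall apply it to a sublattice and then treat the
prime two by hand. Define
\be K_m=\bigl\{g\in\Sp(H)\ \big|\ (g-1)V^\vee\subset mV\bigr\}\, .\ee
These groups preserve $V$ and are normal in its stabilizer.

\begin{lem}\label{K32} If $r\geq3$, then $K_{32}\subset\Gamma$.
\end{lem}

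Since $a_4=a_5$, we have $\langle\gamma_4,\gamma_5\rangle=1$. Thus
$\delta=\gamma_5-\gamma_4=\TT_{\gamma_4}^{-1}(\gamma_5)$ is a vanishing
cycle. By \eqref{inter}, it is orthogonal to $\gamma_k$ for $k\neq4,5$.
Let $\Delta$ be the set of vanishing cycles that can be joined to
$\delta$ by a chain of vanishing cycles with consecutive intersections
$\pm1$, and let $L$ be its span.

For $x\in\Delta$, the map $\TT_x$ permutes the vanishing cycles,
preserves intersections and fixes $x$, so it preserves $\Delta$. If
$\langle x,y\rangle=\pm1$, then $\TT_x$ and $\TT_y$ generate
$\text{SL}(2,\Z)$ on $\Z x+\Z y$, so $x$ and $y$ are in the same orbit.
Hence $\Delta$ is a single orbit of $\Gamma_\Delta$.

The cycles $\gamma_4$, $\gamma_5$ and $2\gamma_3-\gamma_4$ have
intersection $\pm1$ with $\delta$. So do their images under
$\TT_{\gamma_k}$, $k\geq6$, because this map fixes $\delta$. It follows
that $L$ contains
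\be \gamma_4\, ,\quad\gamma_5\, ,\quad2\gamma_3\, ,\quad
\langle\gamma_4,\gamma_k\rangle\gamma_k\, ,\quad
2\langle\gamma_3,\gamma_k\rangle\gamma_k\qquad(k\geq6)\, .\ee
Now $\langle\gamma_3,\gamma_k\rangle-\langle\gamma_4,\gamma_k\rangle
=j_2-1$, which is one or two by \eqref{dich}. Thus
$4V\subset L\subset V$ and $L^\vee\subset\frac14V^\vee$. Any
$g\in K_{32}$ satisfies $(g-1)L^\vee\subset8V\subset2L$. In particular
it preserves $L$, and it lies in $\Gamma$ by Theorem \ref{Jthm}.

\begin{lem}\label{K2} If $r\geq3$, then $K_2\subset\Gamma$.
\end{lem}

Let $m\geq2$ be a power of two and $g=1+mX\in K_m$. We identify
$\text{Hom}(V^\vee,V)$ with $V\otimes V$, letting $\alpha\otimes\beta$
act as $x\mapsto\langle\alpha,x\rangle\beta$. The symplectic condition
reads
\be\label{sympl} \langle Xx,y\rangle+\langle x,Xy\rangle
+m\langle Xx,Xy\rangle=0\, .\ee
It shows that $X$ modulo two lies in the space $\mathscr S$ of
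symmetric tensors in $\bar V\otimes\bar V$, where $\bar V=V/2V$. The
map $g\mapsto X$ induces an injective homomorphism
$K_m/K_{2m}\to\mathscr S$. For $\gamma\in V$ it sends $\TT_\gamma^m$ to
$\gamma\otimes\gamma$, and these tensors span $\mathscr S$. So
$K_m/K_{2m}$ is generated by the $\TT_\gamma^m$.

It follows that $K_2/K_{32}$ is a finite 2-group and that its subgroup
$K_4/K_{32}$ is generated by squares. Squares in a finite 2-group lie
in the Frattini subgroup. A subgroup of $K_2/K_{32}$ that maps onto
$K_2/K_4=\mathscr S$ is therefore the whole group. By Lemma \ref{K32},
it is enough to show that the image $\mathscr I$ of $\Gamma\cap K_2$ in
$\mathscr S$ is all of $\mathscr S$.

Modulo two, we identify $\sum k_i\eps_i$ with the set of $z_i$ for
which $k_i$ is odd. Since $a_i$ is even on $E_+$ and odd on $E_-$, we
get $\bar V=\bar V_+\oplus\bar V_-$, where $\bar V_\pm$ is the space of
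even subsets of $E_\pm$. Loops in $\PP$ act on $\bar V$ by permuting
the branch points. By Theorem \ref{master}, $\mathscr I$ is thus stable
under $\Sym_{e_+}\times\Sym_{e_-}$.

The cycle $\gamma_i$ reduces to $\{z_1,z_i\}$ if $z_i\in E_+$ and to
$\{z_2,z_i\}$ if $z_i\in E_-$. Since
$\TT_{\gamma_i}^2\in\Gamma\cap K_2$, the space $\mathscr I$ contains
$\beta\otimes\beta$ for every pair $\beta$ in $E_+$ or in $E_-$. These
elements span the symmetric tensors on $\bar V_+$ and those on
$\bar V_-$. If $e_+=1$, then $\bar V_+=0$ and we are done.

Otherwise $j_2=2$ by \eqref{dich}. Then $\gamma_3$ reduces to a pair in
$E_-$, $\gamma_4$ reduces to a pair in $E_+$, and
$\langle\gamma_3,\gamma_4\rangle=2$. By Lemma \ref{vanLem}, $\Gamma$
contains
\be \TT_{2\gamma_3-\gamma_4}\TT_{\gamma_4}^{-1}
=1+2\bigl(2\gamma_3\otimes\gamma_3-\gamma_3\otimes\gamma_4
-\gamma_4\otimes\gamma_3\bigr)\TT_{\gamma_4}^{-1}\, .\ee
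This element is in $K_2$. As $\langle\gamma_3,\gamma_4\rangle$ is even,
its image in $\mathscr S$ is
$\gamma_3\otimes\gamma_4+\gamma_4\otimes\gamma_3$. The orbit of this
tensor under $\Sym_{e_+}\times\Sym_{e_-}$ spans the symmetric tensors
that mix $\bar V_+$ and $\bar V_-$. Hence $\mathscr I=\mathscr S$ and
the lemma is proved.

\subsection{End of the proof of Theorem \ref{dualthm}}

Let $r\geq3$. The differences $\xi_i-\xi_j$ generate the 2-torsion of
the Jacobian, and $2\xi_i=\eta$. The $\xi_i$ therefore generate the
group $\frac12V^\vee/H$.

\subsubsection{Elements that fix each torsion point}

Let $F$ be the subgroup of $\Sp(H)$ that fixes every $\xi_i$. Its
elements are the $g=1+2X$ with $XV^\vee\subset H$. Taking $x\in H$ and
$y\in V^\vee$ in \eqref{sympl}, with $m=2$, we find that
$\langle Xx,y\rangle$ is an integer. Thus $XH\subset V$, and
\be \chi:\ F\longrightarrow H/V\simeq\Z_n\, ,\qquad
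\chi(g)=X\tilde\eta\, ,\ee
is a homomorphism with kernel $K_2$. The cycle $\alpha=\eps_2-\eps_1$
has period one. By \eqref{recip}, $\TT_\alpha^{2n}$ belongs to $F$, and
its image $\pm\alpha$ generates $H/V$.

Let us show that $\TT_\alpha^{2n}\in\Gamma$. In Lemma \ref{liftLem},
take $h_u$ to be the identity on $D$ and the rotation by $2\pi(n-1)u$
on $|w|\geq R+1$, with a twist in between. Then $h_1$ lifts to one Dehn
twist around $D_0$ times $n-1$ Dehn twists around $D_1$, all in the
same direction. The circles $\partial D_0$ and $\partial D_1$ bound an
annulus without branch points on the Riemann sphere. Each of them thus
lifts to two curves homologous to $\pm\alpha$ in $\Sigma$. The
monodromy is $\TT_\alpha$ to the power $\pm(2+2(n-1))=\pm2n$. Together
with Lemma \ref{K2}, this gives $F\subset\Gamma$.

\subsubsection{Permutations of the torsion points}

Suppose that $g\in\Sp(H)$ permutes the $\xi_i$. It fixes $\eta$, so it
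permutes the subsets $I\subset E$ such that
$\sum_{z_i\in I}\xi_i\in\Z\eta$. These subsets form the kernel of a
surjection from $\Z_2^{2r}$ onto
$\frac12V^\vee/V^\vee\simeq\Z_2^{2r-2}$, so there are four of them.
From $(f\mp1)^2=2f(p\mp1)$ we read off the divisor of $f\mp1$, which
gives
\be \sum_{z_i\in E_\pm}\xi_i=-s_\pm\,\eta\, .\ee
The four subsets are therefore $\emptyset$, $E_+$, $E_-$ and $E$, and
$g$ preserves the unordered partition $\{E_+,E_-\}$. By Theorem
\ref{Gthm}, any permutation with this property is induced by an element
$g'\in\Gamma$. Then $g'^{-1}g\in F\subset\Gamma$, and Theorem
\ref{dualthm} follows.

\subsection{The duality group as a complete invariant}

\begin{thm}\label{complete2} Two phases of rank $r$ of the
$\text{\rm U}(N)$ theory coincide if and only if their duality groups
are conjugate in $\Sp(2r-2,\Z)$.
\end{thm}

There is only one phase of rank one, so let $r\geq2$. If $\gamma\in H$
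is a primitive vector and $\TT_\gamma\in\Gamma$, then $\TT_\gamma$ fixes
$\eta$. This forces $\langle\gamma,\tilde\eta\rangle\in\Z$, that is
$\gamma\in V$. Conversely, the $\gamma_i$ span $V$, and they are
primitive in $H$ because they are classes of non-separating simple
closed curves. The primitive vectors whose transvections lie in
$\Gamma$ thus span a sublattice of index exactly $n$, so $\Gamma$
determines $n$.

For $r=2$ this fixes the phase. For $r\geq3$, the permutations of $E$
act faithfully on $H/2H$, which is the space of even subsets of $E$
modulo complementation. The reduction of $\Gamma$ modulo two is then
isomorphic to $\Sym_{e_+}\times\Sym_{e_-}$ if $e_+\neq e_-$, and to
$\Sym_r^2\rtimes\Z_2$ otherwise. This determines $\{e_+,e_-\}$, as in
the proof of Theorem \ref{complete1}.

\section{A few examples}
\label{exS}

\subsection{The previously known groups}

At rank one, $n=1$ and $G=\Z_2$ for $N\geq2$. The phases of rank
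$r>N/2$ have $t=1$ and $G=\Sym_N$. The two phases of $\text{U}(4)$ at
rank two are $|4;2,2)$, with $G=\Sym_4$, and $|2;2,2)$, with
$G=\Sym_2^2\rtimes\Z_2=\text{D}_4$. These are the groups found in
\cite{fer}.

\subsection{The two phases of $\text{U}(5)$ at rank three}

The phases that $G$ failed to separate in \cite{fer} are $|5;5,1)$ and
$|5;3,3)$. Their extended Galois groups are, respectively,
\be \Sym_5\times\Sym_5\qquad\text{and}\qquad
\Sym_5\times(\Sym_3^2\rtimes\Z_2)\, .\ee
Their duality groups consist of the matrices in $\Sp(4,\Z)$ that fix a
given non-zero vector modulo five and whose reduction in
$\Sp(4,\Z_2)\simeq\Sym_6$ preserves a given partition of six points, of
type $5+1$ or $3+3$. The indices are $624\cdot6=3744$ and
$624\cdot10=6240$.

\subsection{The phases of $\text{U}(6)$}

Theorem \ref{Gthm} gives the following groups for the ten phases.
\[\begin{array}{c|c|c|c|c}
\text{phase}&r&t&G&\hat G\\\hline
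|1;1,1)&1&6&\Z_2&\Z_2\\
|2;2,2)&2&3&\Sym_2^3\rtimes\Z_2&\Sym_2^5\rtimes\Z_2\\
|3;3,1)&2&2&\Sym_3^2&\Sym_3^3\\
|6;2,2)&2&1&\Sym_6&\Sym_6\times(\Sym_2^2\rtimes\Z_2)\\
|3;3,3)&3&2&\Sym_3^2\rtimes\Z_2&\Sym_3^4\rtimes\Z_2\\
|6;4,2)&3&1&\Sym_6&\Sym_6\times\Sym_4\times\Sym_2\\
|6;4,4)&4&1&\Sym_6&\Sym_6\times(\Sym_4^2\rtimes\Z_2)\\
|6;6,2)&4&1&\Sym_6&\Sym_6^2\times\Sym_2\\
|6;6,4)&5&1&\Sym_6&\Sym_6^2\times\Sym_4\\
|6;6,6)&6&1&\Sym_6&\Sym_6\times(\Sym_6^2\rtimes\Z_2)
\end{array}\]

One might have expected the Galois group of the Seiberg-Witten
polynomial $C^2-4q$ to be a complete invariant as well. It is not. Its
roots are the preimages under $p$ of the points $\cos(k\pi/t)$,
$0\leq k\leq t$. For $N=3r$ and $r\geq2$, Theorem \ref{master} and Lemma
\ref{connLem} give the same group $\Sym_r^4\rtimes\Z_2$ in the phases
$|r;r,r)$ and $|3r;r,r)$. The first such pair occurs in $\text{U}(6)$.

\section{Conclusion}
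\label{concS}

We have computed the Galois symmetry of \cite{fer} in all the phases of
the $\text{U}(N)$ theory with one adjoint. It detects the confinement
index and, when $t\geq2$, whether $e_+=e_-$, but nothing more. Adjoining
the branch points of the resolvent makes it a complete invariant. We
have also determined the duality group of every phase. It is as large
as the torsion points of the reduced curve allow, and it is a second
complete invariant, built from the low energy abelian theory.

These results concern the model without flavors and generic values of
the couplings. Theories with fundamental matter, other gauge groups and
the Argyres-Douglas loci lead to other families of branched coverings.
We do not know whether their Galois and duality groups also separate
the phases.

\end{document}
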